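\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Thickness-driven Faraday instability of the interface in a phase-separated binary Bose--Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the parametric forcing that a modulated interspecies scattering length exerts on the interface of a phase-separated binary Bose--Einstein condensate. The capillary model of Huang and Li attributes this forcing to the interfacial tension alone, and it predicts little more than half the growth rate found in their Gross--Pitaevskii simulation. We show that the modulation also changes an effective gap $w=3\sigma/4P$ between the condensates, where $\sigma$ is the tension and $P$ the pressure. The gap acts as a piston, and the resulting acceleration is a second Faraday drive. An expansion to first order in the healing length gives a corrected Hill equation for a straight interface. For equal mass densities, the growth rate at wave number $k$ is multiplied by $1+11kw/6$, which is close to two for the simulated eightfold mode. For a harmonically trapped disk and annulus, we obtain the weak-drive growth rate of every azimuthal mode, including compressibility, buoyancy, and the driven radial motion. In the trap, the tension-only result fails even for a vanishingly thin interface, and an instability tongue can close at a critical core size.
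\end{abstract}

\maketitle

\section{Introduction}

A fluid interface develops subharmonic standing waves when its restoring force is modulated at twice a natural frequency~\cite{Faraday,Benjamin}. In the classical experiment the modulation is an acceleration of the fluid. The growth rate then follows from the amplitude of that acceleration and the inertia of the wave.

In atomic Bose--Einstein condensates (BECs), the drive is usually a modulated scattering length or trap. Such drives produce density patterns~\cite{Staliunas,Engels} and star-shaped oscillations of the outer boundary~\cite{Kwon}.

An immiscible mixture also has an internal interface. Its tension is known from Gross--Pitaevskii (GP) theory~\cite{Ao,VS,Indekeu2015}, and its capillary waves~\cite{Mazets,Takeuchi} are now accessible in experiments~\cite{Geng}. Compressibility leaves their leading long-wave dispersion unchanged~\cite{Takeuchi}, and a finite-wavelength correction has been obtained in a double-parabola approximation~\cite{Indekeu2018}. Svidzinsky and Chui solved the free Thomas--Fermi modes of a trapped core and shell~\cite{Svidzinsky}. Kobyakov \emph{et al.} drove the interface with an oscillating external force~\cite{Kobyakov}, and Maity \emph{et al.} drove it through an intraspecies scattering length~\cite{Maity}.

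Huang and Li recently studied modulation of the interspecies scattering length~\cite{HL}. They inserted a time-dependent tension into the capillary equation of a fixed circular interface. For weak driving, their equation gives the peak growth rate
\begin{equation}
\Gamma_{\rm cap}=\tfrac14\,\eta\,\omega ,
\label{eq:cap}
\end{equation}
where $\omega$ is the mode frequency and $\eta$ is the relative modulation of the tension. For an eightfold mode at finite drive, their model gives $7.5\,\mathrm{s^{-1}}$, whereas their GP simulation gives $13.9\,\mathrm{s^{-1}}$.

The question is which part of the forcing is missing. Stronger interspecies repulsion raises the tension, but it also pushes the condensates apart. A periodic modulation therefore accelerates both fluids, although no external force oscillates.

We derive this effect from the GP equations and express it through the equilibrium tension function alone. The main results are the Hill equation~\eqref{eq:hill} and the growth rate~\eqref{eq:rate} for a straight interface, and the growth rate~\eqref{eq:traprate} in a trap. The derivation is a matched asymptotic expansion, and we state the order of the omitted terms. Numerical values are evaluated from the formulas or quoted from Ref.~\cite{HL}. We report no new simulations.

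\section{Equilibrium interface and interaction modulation}

\subsection{Quasi-2D model and interspecies drive}

The components $j=A,B$ obey the two-dimensional (2D) GP equations
\begin{equation}
i\hbar\partial_t\Psi_j=\Bigl[-\frac{\hbar^2\nabla^2}{2m_j}+V_j+\sum_l g_{jl}|\Psi_l|^2\Bigr]\Psi_j .
\label{eq:GP}
\end{equation}
Only $g_{AB}$ depends on time. The segregation parameter $g_{AB}/\sqrt{g_{AA}g_{BB}}$ is
\begin{equation}
K(t)=K\,(1+\epsilon\cos\omega_Dt),
\end{equation}
and $K(t)-1$ stays positive and is not small. The interface width is then of the order of the healing lengths, which we denote collectively by $\xi$.

We write $\Psi_j=f_je^{im_j\Phi_j/\hbar}$, $n_j=f_j^2$, and $\mathbf v_j=\nabla\Phi_j$. Away from the interface, each component is a compressible fluid with mass density $\rho_j=m_jn_j$, pressure $P_j=g_{jj}n_j^2/2$, and sound speed $c_j$. These satisfy $\rho_jc_j^2=2P_j$.

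\subsection{Interfacial tension and gap}

Consider a static straight interface at pressure $P$, with $A$ at large positive $z$. Let $\bar n_j$ be the bulk densities and $\xi_j=\hbar/\sqrt{2m_jg_{jj}\bar n_j}$. The tension is~\cite{VS}
\begin{equation}
\sigma=\sum_j\frac{\hbar^2}{m_j}\int (\partial_zf_j)^2dz=4P\xi_BF(\chi,K),
\label{eq:sigma}
\end{equation}
where $\chi=\xi_A/\xi_B$ does not depend on $P$. This form is exact, and only the function $F$ requires an approximation.

We define the \emph{edge} $z_j$ of each component as its equimolar surface~\cite{Rowlinson}. It is the position of a sharp density step that contains the same number of atoms as the true profile. The edges are separated by the gap
\begin{equation}
w=z_A-z_B=\int\Bigl(1-\frac{n_A}{\bar n_A}-\frac{n_B}{\bar n_B}\Bigr)dz .
\end{equation}

The tension is the excess grand potential $\int(\mathcal E-\sum_j\mu_jn_j+P)\,dz$, where $\mathcal E$ is the GP energy density. This integral is stationary with respect to the profiles, and $d\mu_j=dP/\bar n_j$ along coexistence. Differentiation gives the Gibbs relation $\partial\sigma/\partial P=w$. Equation~\eqref{eq:sigma} gives $\sigma\propto P^{3/4}$, and hence
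\begin{equation}
w=\frac{3\sigma}{4P}=3\xi_BF(\chi,K).
\label{eq:gap}
\end{equation}
This identity is a form of the known factor of four between the grand-canonical and canonical interface energies~\cite{VS}.

At fixed pressure, the tension and the gap therefore have the same waveform,
\begin{equation}
\frac{\sigma(t)}{\sigma_0}=\frac{w(t)}{w_0}=h(t)\equiv\frac{F[\chi,K(t)]}{F(\chi,K)} .
\label{eq:h}
\end{equation}
For weak driving, $h=1+\eta\cos\omega_Dt$. Here $\eta=\Lambda\epsilon$, and $\Lambda=\partial\ln F/\partial\ln K$ is the sensitivity introduced in Ref.~\cite{HL}.

\subsection{Conditions at a moving interface}

Appendix~\ref{app:edges} reduces Eq.~\eqref{eq:GP}, to first order in $\xi$, to two fluids with separate boundaries. Each edge moves with the normal velocity of its own component, and
\begin{align}
z_A-z_B&=w[P,K(t)],\label{eq:bcgap}\\
P_B-P_A&=\sigma[P,K(t)]\,\kappa .\label{eq:bclap}
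\end{align}
Each $P_j$ is the bulk pressure continued to its own edge, and $P=(P_A+P_B)/2$. The gap is measured along the normal. The curvature $\kappa$ of the midline is positive when $B$ is convex.

Setting the gap to zero recovers the usual sharp-interface conditions. Equation~\eqref{eq:gap} shows, however, that the gap is of the same order in $\xi$ as the tension.

\section{Mode equation and Floquet instability of a straight interface}
\label{sec:straight}

\subsection{Piston motion of the edges}

We first take $V_j=0$, with equilibrium pressure $P_0$, and consider a wave number $k$ with $\delta=k\xi\ll1$. Define
\begin{equation}
\omega_0^2=\frac{\sigma_0k^3}{\rho_A+\rho_B},\qquad
\gamma=\frac{\sqrt{\rho_A\rho_B}}{\rho_A+\rho_B}.
\end{equation}
The drive frequency is of order $\omega_0$, so that $\omega_D/(c_jk)=O(\delta^{1/2})$. We impose no restriction on $\epsilon$ in this subsection or the next, beyond that on $K(t)$.

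When the interface is flat, the oscillating gap radiates sound into both components. For outgoing waves,
\begin{equation}
P-P_0=\rho_Ac_A\dot z_A=-\rho_Bc_B\dot z_B .
\label{eq:piston}
\end{equation}
The relative pressure change is of order $\omega_D\xi/c_j=O(\delta^{3/2})$. Equation~\eqref{eq:h} therefore holds through order $\delta$.

Since $\rho_jc_j=\sqrt{2P_0\rho_j}$, Eqs.~\eqref{eq:bcgap} and \eqref{eq:piston} give
\begin{equation}
\dot z_A=\frac{\sqrt{\rho_B}\,\dot w}{\sqrt{\rho_A}+\sqrt{\rho_B}},\qquad
\dot z_B=-\frac{\sqrt{\rho_A}\,\dot w}{\sqrt{\rho_A}+\sqrt{\rho_B}},
\end{equation}
and consequently
\begin{equation}
\rho_A\ddot z_A-\rho_B\ddot z_B=\sqrt{\rho_A\rho_B}\,\ddot w .
\label{eq:acc}
\end{equation}

Shaking a container accelerates both fluids in the same direction, and the forcing vanishes for equal densities. Here the accelerations are opposite, so the two contributions add. For equal densities, Eq.~\eqref{eq:acc} follows from $z_A-z_B=w$ alone and does not depend on the distant boundaries.

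\subsection{Interface-mode equation}

Displace the edges by $\zeta_j(t)\cos kx$, and let $p_j\cos kx$ be the pressure perturbation on edge $j$. We have $p_j=O(\sigma_0k^2\zeta)$, and Eq.~\eqref{eq:bcgap} gives $\zeta_A-\zeta_B=O(wp_j/P_0)=O(\delta^2\zeta)$. We may therefore set $\zeta_A=\zeta_B=\zeta$.

The perturbation extends over a distance $1/k$. Within that distance and in the frame of its own edge, each fluid is uniform and at rest, up to relative corrections $O(\delta^{3/2})$. It carries the pressure gradient $-\rho_j\ddot z_j$.

The perturbed velocity potential $\varphi_j$ obeys the wave equation and decays with the rate $(k^2+c_j^{-2}\partial_t^2)^{1/2}$. On the edge, $\partial_z\varphi_j=\dot\zeta$ and $p_j=-\rho_j\dot\varphi_j-\rho_j\ddot z_j\zeta$. Thus
\begin{equation}
p_j=-s_j\frac{\rho_j}{k}\Bigl(1-\frac{\partial_t^2}{2c_j^2k^2}\Bigr)\ddot\zeta-\rho_j\ddot z_j\zeta ,
\end{equation}
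where $s_B=1$ and $s_A=-1$ throughout.

Equation~\eqref{eq:bclap} requires $p_B-p_A=\sigma_0hk^2\zeta$. Using Eqs.~\eqref{eq:gap} and \eqref{eq:acc}, we find
\begin{gather}
\ddot\zeta-\frac{\alpha}{\omega_0^2}\,\partial_t^4\zeta+\bigl(\omega_0^2h-\gamma kw_0\ddot h\bigr)\zeta=0,\\
\alpha=\tfrac13(1-2\gamma^2)\,kw_0 .
\end{gather}

The fourth derivative is a small compressibility correction. It is removed by introducing $Y=\zeta-\alpha\ddot\zeta/\omega_0^2$, for which $\zeta=(1-\alpha h)Y$ to first order in $\delta$. The result is the Hill equation
\begin{equation}
\ddot Y+\bigl[\omega_0^2\,(h-\alpha h^2)-\gamma kw_0\,\ddot h\bigr]Y=0 .
\label{eq:hill}
\end{equation}

For $kw_0\to0$, this is the straight-interface form of the equation in Ref.~\cite{HL}. The term containing $\ddot h$ has the form of the classical Faraday forcing~\cite{Benjamin,Kobyakov}, with the acceleration now generated inside the interface. It is in phase with the tension modulation and reinforces it.

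\subsection{Parametric growth rate}

For weak driving, the natural frequency is given by $\omega^2=\omega_0^2(1-\alpha)$. At $\omega_D=2\omega$, the coefficient in Eq.~\eqref{eq:hill} oscillates with amplitude
\begin{equation}
\eta\bigl[\omega_0^2(1-2\alpha)+4\gamma kw_0\,\omega^2\bigr].
\end{equation}
The peak growth rate of a Mathieu equation is this amplitude divided by $4\omega$. Hence
\begin{equation}
\Gamma_{\max}=\frac{\eta\omega}{4}\Bigl[1+\Bigl(4\gamma-\frac{1-2\gamma^2}{3}\Bigr)kw_0+O(\delta^2)\Bigr]
\label{eq:rate}
\end{equation}
to first order in $\epsilon$. The primary tongue is $|\omega_D-2\omega|<2\Gamma_{\max}$, so its width increases by the same factor.

Equation~\eqref{eq:hill} omits terms of order $\delta^{3/2}$, which all arise from the compression in the radiated sound. In an outgoing wave, that compression is a quarter period out of phase with the edge displacement, and therefore with the retained forcing. It changes the modulus of the forcing only at order $\delta^3$. This is why the remainder in Eq.~\eqref{eq:rate} is $O(\delta^2)$.

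For equal densities the bracket is $1+11kw_0/6$. The coefficient is large because the acceleration contains $\omega_D^2=4\omega^2$.

A fully explicit case is the symmetric mixture at $K=3$. Its exact profiles are $f_{A,B}\propto1\pm\tanh(z/\sqrt2\xi)$~\cite{Indekeu2015}. They give $w_0=\sqrt2\,\xi$ and $\Lambda=g_{AB}\int n_An_B\,dz/\sigma_0=3/8$, so that
\begin{equation}
\Gamma_{\max}=\frac{3\epsilon\omega}{32}\Bigl[1+\frac{11\sqrt2}{6}\,k\xi+O(k^2\xi^2)\Bigr].
\label{eq:K3}
\end{equation}

At finite drive, write $h=h_0+h_1\cos\omega_Dt+\cdots$. Keeping the resonant harmonic of Eq.~\eqref{eq:hill} amounts to the replacements
\begin{equation}
\eta\to h_1/h_0,\qquad w_0\to h_0w_0
\label{eq:finite}
\end{equation}
in Eq.~\eqref{eq:rate}, with $\omega$ evaluated at the mean tension.

\subsection{Energy transfer from the drive}

The piston term can be checked by a second route that does not use the driven background. The drive couples to the interspecies energy, which is $\Lambda\sigma(P)$ per unit length of interface. The growth rate is therefore proportional to the second harmonic of $\sigma(P)$ times the interface length in a \emph{free} standing wave.

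For $\zeta=a\cos kx\cos\omega t$, this harmonic is
\begin{equation}
\tfrac18\sigma_0k^2a^2+w_0P^{(2)}
\label{eq:harm}
\end{equation}
per unit $x$. Here $P^{(2)}\cos2\omega t$ is the oscillation of the mean pressure on the interface.

A standing wave moves the center of mass of each fluid at frequency $2\omega$, as in Longuet-Higgins's theory of microseisms~\cite{LH}. The mean pressure on edge $j$ then exceeds that at depth by
\begin{equation}
-\tfrac12\rho_j\,\partial_t^2\,\overline{\zeta^2}=\tfrac12\rho_j\omega^2a^2\cos2\omega t ,
\end{equation}
where the bar denotes the average over $x$.

The pressures at depth are those of outgoing sound, $\rho_Ac_AU$ and $-\rho_Bc_BU$, with a common velocity $U$. Eliminating $U$ gives $P^{(2)}=\sqrt{\rho_A\rho_B}\,\omega^2a^2/2$. The ratio of the two terms in Eq.~\eqref{eq:harm} is then $4\gamma kw_0$, in agreement with Eq.~\eqref{eq:rate}.

\section{Azimuthal modes of the trapped disk and annulus}
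\label{sec:trap}

\subsection{Equilibrium and dispersion relation}

Now let $V_j=m_j\omega_\perp^2r^2/2$. Component $B$ fills $r<r_B$, and component $A$ fills $r_A<r<\mathcal R_A$, where $r_{A,B}=R\pm w/2$. In this section, $\sigma$, $w$, and $P$ denote equilibrium values.

The Thomas--Fermi profiles are
\begin{equation}
c_j^2=\tfrac12\omega_\perp^2(\mathcal R_j^2-r^2),\qquad \rho_j=m_j^2c_j^2/g_{jj}.
\end{equation}
The two atom numbers and Eqs.~\eqref{eq:bcgap} and \eqref{eq:bclap} fix $r_A$, $r_B$, $\mathcal R_A$, and $\mathcal R_B$.

A mode with displacement field $\nabla[u(r)\cos m\theta]\cos\omega t$ satisfies $[\omega^2+\nabla\cdot c_j^2\nabla]\,u\cos m\theta=0$~\cite{Stringari}. As in the spherical problem~\cite{Svidzinsky}, the regular solutions are hypergeometric:
\begin{equation}
\begin{aligned}
u_B&\propto r^m\,{}_2F_1(-\nu,\nu+m+1;m+1;r^2/\mathcal R_B^2),\\
u_A&\propto r^m\,{}_2F_1(-\nu,\nu+m+1;1;1-r^2/\mathcal R_A^2),
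\end{aligned}
\label{eq:hyper}
\end{equation}
with $2\nu(\nu+m+1)=\omega^2/\omega_\perp^2-m$.

The edge displacement is $\zeta_j=u_j'(r_j)$, and the pressure perturbation on the displaced edge is $p_j=\mathcal K_j^{(m)}\zeta_j$, where
\begin{equation}
\mathcal K_j^{(m)}(\omega)=\Bigl[\rho_j\Bigl(\omega^2\frac{u_j}{u_j'}-\omega_\perp^2r\Bigr)\Bigr]_{r=r_j}.
\end{equation}

Define $\zeta=(\zeta_A+\zeta_B)/2$, $\bar p=(r_Ap_A+r_Bp_B)/2R$, and $S_m=(m^2-1)\sigma/R$. We use $\partial\sigma/\partial P=w$ and $\partial w/\partial P=-w/4P$. To first order in $w$, the linearized interface conditions are
\begin{equation}
r_Bp_B-r_Ap_A=S_m\zeta,\qquad \zeta_A-\zeta_B=-\frac{w\bar p}{4P}.
\label{eq:modebc}
\end{equation}
To the same order, they give the dispersion relation
\begin{equation}
r_B\mathcal K_B^{(m)}-r_A\mathcal K_A^{(m)}
+\frac{w\bigl[r_A\mathcal K_A^{(m)}+r_B\mathcal K_B^{(m)}\bigr]^2}{16PR}=S_m .
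\label{eq:disp}
\end{equation}

\subsection{Radial response and growth rate}

A weak drive displaces each fluid element radially by $X(r)\cos\omega_Dt$. In each component, $X$ is the derivative of the solution~\eqref{eq:hyper} with $m=0$ and frequency $\omega_D$. The associated dilatation is $\Theta=X'+X/r$.

Let $X_j=X(r_j)$ and $\Delta P_j=\mathcal K_j^{(0)}(\omega_D)X_j$, and let $\Delta R$ and $\Delta P$ be their averages over the two edges. Equations~\eqref{eq:bcgap} and \eqref{eq:bclap} fix the two amplitudes:
\begin{equation}
\begin{aligned}
X_A-X_B&=w\Bigl(\eta-\frac{\Delta P}{4P}\Bigr),\\
\Delta P_B-\Delta P_A&=\frac{\sigma}{R}\Bigl(\eta+\frac{3\Delta P}{4P}-\frac{\Delta R}{R}\Bigr).
\end{aligned}
\label{eq:radial}
\end{equation}

Appendix~\ref{app:coupling} derives the growth rate of a mode with $m\geq1$ and real frequency $\omega$ on this background. To first order in the drive,
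\begin{equation}
\Gamma_m=\sqrt{\Bigl(\frac{C_m}{4\omega\mathcal M_m}\Bigr)^2-\Bigl(\frac{\omega_D}{2}-\omega\Bigr)^2}.
\label{eq:traprate}
\end{equation}
The modal mass and the coupling are
\begin{widetext}
\begin{align}
\mathcal M_m={}&\sum_j\int\rho_j\Bigl(u_j'^2+\frac{m^2}{r^2}u_j^2\Bigr)r\,dr ,
\label{eq:mass}\\
C_m={}&S_m\zeta^2\Bigl(\eta+\frac{3\Delta P}{4P}-\frac{\Delta R}{R}\Bigr)
+\frac{Rw\bar p^2}{4P}\Bigl(-\eta+\frac{5\Delta P}{4P}+\frac{\Delta R}{R}\Bigr)\notag\\
&+\sum_js_j\Bigl[2rp_j\zeta_jX'+\rho_j\zeta_j^2\bigl(\omega_\perp^2r^2\Theta-\omega_D^2rX\bigr)\Bigr]_{r=r_j}\notag\\
&+\omega^2\sum_j\int\rho_j\Bigl[2X'u_j'^2+\frac{2m^2X}{r^3}u_j^2-\frac{\omega^2\Theta}{c_j^2}u_j^2\Bigr]r\,dr .
\label{eq:C}
\end{align}
\end{widetext}
Each integral runs over the region occupied by component $j$.

The fixed-background model~\cite{HL} keeps only the term $\eta S_m\zeta^2$. The term $-\omega_D^2rX$ contains the piston forcing. It is the two-edge counterpart of the acceleration term familiar from the stability of curved interfaces~\cite{Plesset}.

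The terms of Eq.~\eqref{eq:C} have relative errors $O(\xi/R)+O(m^2\xi^2/R^2)$ from the interface expansion. We also assume that the outer boundary is in the Thomas--Fermi regime and that $\omega_D$ is not at a radial resonance, where Eq.~\eqref{eq:radial} is singular. Appendix~\ref{app:checks} verifies that $C_m$ vanishes in two cases where exact symmetries of the GP equations require it to.

\subsection{Slow modes and closing of a tongue}

In a trap, Eq.~\eqref{eq:cap} is not recovered by making the interface thin at fixed $m$. This can be seen in closed form when the mass densities are nearly matched.

Let $\Delta\rho=\rho_B-\rho_A$ at the common pressure $P$, and define
\begin{equation}
\mathrm{Bo}=\frac{\Delta\rho\,\omega_\perp^2R^3}{\sigma},\qquad
\lambda=\frac{\omega_\perp^2R^2}{c^2(R)} .
\end{equation}
Take $\xi/R\to0$ at fixed $m$, $\mathrm{Bo}$, and $\lambda$. The two sound speeds then tend to a common profile $c(r)$, and $\omega\ll\omega_\perp$. Appendix~\ref{app:checks} reduces Eqs.~\eqref{eq:disp} and \eqref{eq:traprate} to
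\begin{gather}
\omega^2\mathcal M_m=\frac{\sigma\zeta^2}{R}\,(m^2-m_*^2+\mathrm{Bo}),
\label{eq:slowfreq}\\
\Gamma_{\max}=\frac{\eta\omega}{4}\,\frac{|m^2-m_*^2|}{m^2-m_*^2+\mathrm{Bo}},
\label{eq:slow}\\
m_*^2=\Bigl(1+\frac{\lambda}{2}\Bigr)\Bigl(1+\frac{3\lambda}{2}\Bigr).
\end{gather}
All these modes have real frequencies if $\mathrm{Bo}>m_*^2-1$.

The factor multiplying $\eta\omega/4$ stays different from one as $\xi/R\to0$, unless $\mathrm{Bo}=0$. At $m=m_*$ the leading-order coupling vanishes and the primary tongue closes, although the tension is modulated and the drive is resonant. For $m=2$ this occurs at $\lambda=\frac23(\sqrt{13}-2)\simeq1.07$, where the core radius is $0.59$ of the cloud radius.

\section{Amplification of the eightfold mode}

\subsection{Reference parameters}

The simulation of Ref.~\cite{HL} has $10^4$ atoms of $^{87}$Rb ($A$) and $1.5\times10^4$ atoms of $^{85}$Rb ($B$). The radial and axial trap frequencies are $15$ and $1500\,\mathrm{Hz}$. The scattering lengths $a_{AA}$, $a_{BB}$, and $a_{AB}$ are $99$, $75$, and $426$ Bohr radii. The drive has $\epsilon=168/426$ and $\omega_D/2\pi=95.75\,\mathrm{Hz}$.

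We use the same tension function~\cite{VS},
\begin{equation}
\begin{aligned}
F={}&\frac{\sqrt2}{3}(1+\chi)-\frac{0.514\sqrt\chi}{K^{1/4}}\\
&-\sqrt\chi\Bigl(\chi+\frac1\chi\Bigr)\Bigl(\frac{0.055}{K^{3/4}}+\frac{0.067}{K^{5/4}}\Bigr),
\end{aligned}
\end{equation}
with $K=4.944$ and $\chi=0.925$. It gives $F=0.526$, $h_0=0.984$, and $h_1=0.105$. With $\xi_B=0.506\,\mu\mathrm m$, the gap is $w_0=0.80\,\mu\mathrm m$.

The equilibrium conditions of Sec.~\ref{sec:trap} give $r_B=11.55$, $r_A=12.35$, $\mathcal R_B=19.6$, and $\mathcal R_A=20.5\,\mu\mathrm m$. The midline $R=11.95\,\mu\mathrm m$ agrees with the GP interface radius $11.96\,\mu\mathrm m$. Without the gap, the radius would be about $3\%$ too small.

\subsection{Growth rate and accuracy of the comparison}

For $k=8/R$, we have $kw_0=0.534$ and $\gamma=0.499$. With the replacements~\eqref{eq:finite}, the bracket in Eq.~\eqref{eq:rate} equals $1.96$. The piston forcing is thus as strong as the tension forcing.

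Taking $\omega=\omega_D/2$ gives $\Gamma_{\max}\simeq15.7\,\mathrm{s^{-1}}$. The reported free frequency $48.56\,\mathrm{Hz}$, multiplied by $\sqrt{h_0}$, places the tongue center $0.6\,\mathrm{Hz}$ above the drive. This detuning reduces the rate to
\begin{equation}
\Gamma_8\simeq15.6\,\mathrm{s^{-1}} .
\end{equation}
The estimate is $12\%$ above the GP value of $13.9\,\mathrm{s^{-1}}$. The fixed-background value is $46\%$ below it, and the maximum over the entire fixed-background tongue is only $7.9\,\mathrm{s^{-1}}$~\cite{HL}.

The comparison is semiquantitative. The omitted interface terms are of order $(k\xi)^2\simeq0.11$, and the GP rate is a local fit over $60\,\mathrm{ms}$. The trap terms are also appreciable at these parameters.

Equation~\eqref{eq:disp} gives a frequency of $45.6\,\mathrm{Hz}$ for $m=8$. This is $6\%$ below the GP value, consistent with the size of the omitted terms, and less close than the fixed-background value of $47.9\,\mathrm{Hz}$. At twice this frequency, Eqs.~\eqref{eq:radial}--\eqref{eq:C} give approximately
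\begin{equation}
\begin{aligned}
X_A&\simeq0.16\,\eta w, & X_B&\simeq-0.81\,\eta w,\\
C_8&\simeq1.8\,\eta S_8\zeta^2, & \omega^2\mathcal M_8&\simeq1.3\,S_8\zeta^2 .
\end{aligned}
\end{equation}
The coupling is again nearly twice its tension-only value. The modal mass is increased by mixing with the surface mode of the outer boundary at $\sqrt8\,\omega_\perp$, and the peak rate is about $10\,\mathrm{s^{-1}}$ for $\eta=h_1$.

We cannot evaluate the trapped formula reliably at the simulated drive frequency itself. A Thomas--Fermi radial resonance lies within $1\%$ of it, so the response depends on bulk corrections that we have not computed. Our two estimates lie on either side of the GP rate, and their spread indicates the uncertainty for this example.

Reference~\cite{HL} reports no free frequencies or growth rates for $m<8$. Equation~\eqref{eq:disp} gives $9.1\,\mathrm{Hz}$ for $m=3$, compared with $10.4\,\mathrm{Hz}$ in the fixed-background model. This would place the $21.19\,\mathrm{Hz}$ drive used for its threefold snapshot outside the primary tongue. The published data do not settle this point, which a Bogoliubov calculation could test.

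\section{Conclusion and outlook}

Modulating the interspecies interaction changes both the tension of the interface and the gap between the condensates. In GP theory the two are tied by $w=3\sigma/4P$, so the gap introduces no new parameter. Its oscillation accelerates the components in opposite directions and reinforces the capillary drive.

For a straight interface, Eq.~\eqref{eq:rate} extends the growth rate by one order in $k\xi$. The correction roughly doubles the rate for the parameters of Ref.~\cite{HL}, which is the size of the discrepancy in that work. In a trap, Eq.~\eqref{eq:traprate} replaces the fixed-background rate for every azimuthal mode and differs from it already at leading order.

Equation~\eqref{eq:K3} offers a direct numerical test that is free of trap resonances. A precise account of the existing eightfold simulation will need the second-order interface terms and the dispersive shift of the radial modes. The piston term should also be included whenever a measured Faraday growth rate is used to infer the interaction dependence of the tension.

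\appendix

\section{Derivation of the edge conditions}
\label{app:edges}

Equation~\eqref{eq:GP} is equivalent to
\begin{gather}
\partial_tn_j+\nabla\cdot(n_j\mathbf v_j)=0,\label{eq:cont}\\
\mathcal U_jf_j=-\frac{\hbar^2}{2m_j}\nabla^2f_j+\sum_lg_{jl}n_lf_j,\label{eq:amp}
\end{gather}
where $\mathcal U_j=-m_j(\partial_t\Phi_j+v_j^2/2)-V_j$.

Let the outer fields vary over lengths $L\gg\xi$ and times $T\gtrsim L/c$, with velocities $v\lesssim L/T$, and put $\delta=\xi/L$. Outside the layer, $\mathcal U_j=g_{jj}n_j$ up to relative terms $O(\delta^2)$. We continue these outer solutions smoothly through the layer and label them ``out''. We use normal and tangential coordinates $(z,s)$ attached to the interface, whose normal velocity is $v_I$.

\subsection{Phases and profiles in the layer}

In these coordinates, Eq.~\eqref{eq:cont} reads $\partial_z[n_A(v_{Az}-v_I)]=O(n_A/T)$. The flux of $A$ vanishes on the $B$ side, so $v_{Az}-v_I=O(\xi/T)$ in the layer. The outer velocity obeys the same estimate, and hence $\Phi_A-\Phi_A^{\rm out}=O(\xi^2/T)$.

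In $\mathcal U_A$, this difference is differentiated along the flow, which follows the layer. Therefore
\begin{equation}
\mathcal U_A-\mathcal U_A^{\rm out}=O(m_A\xi^2/T^2)=O(\delta^2g_{AA}\bar n_A).
\label{eq:Uout}
\end{equation}
In the exponential tail of $n_A$, these estimates acquire powers of $|z|/\xi$, which are integrable against $n_A$. The same argument applies to $B$.

Equation~\eqref{eq:amp} contains no time derivative of $f_j$. By Eq.~\eqref{eq:Uout}, it is at leading order the static planar problem with the instantaneous coupling and the local pressure. The profiles are thus the equilibrium ones up to $O(\delta)$. This gives Eq.~\eqref{eq:bcgap} with an error $O(\delta\xi)$.

\subsection{Conservation of atoms}

On a curved interface, the edge is defined by
\begin{equation}
\int\bigl[n_A-n_A^{\rm out}H(z-z_A)\bigr](1+\kappa z)\,dz=0,
\end{equation}
where $H$ is the step function. The tangential velocity is constant across the layer up to $O(\delta v)$. The excess tangential current is therefore $O(\delta\xi\bar n_Av)$, and its divergence is $O(\delta^2\bar n_Av)$.

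Now subtract the outer continuity equation on $z>z_A$ from Eq.~\eqref{eq:cont}, and integrate across the layer. The excess density integrates to zero. Only the outer flux through the edge remains, and it must be $O(\delta^2\bar n_Av)$. The edge therefore moves with the fluid through first order. The same holds for $B$.

\subsection{Normal force balance}

Define
\begin{equation}
\Pi=\sum_j\Bigl[\mathcal U_jn_j+\frac{\hbar^2}{2m_j}(\partial_zf_j)^2\Bigr]-\frac12\sum_{j,l}g_{jl}n_jn_l .
\end{equation}
Outside the layer, $\Pi=P_j+O(\delta^2P)$. Inside, $\nabla^2=\partial_z^2+\kappa\partial_z+O(L^{-2})$, and Eq.~\eqref{eq:amp} gives
\begin{equation}
\partial_z\Pi=\sum_jn_j\partial_z\mathcal U_j-\kappa\sum_j\frac{\hbar^2}{m_j}(\partial_zf_j)^2+O(\delta^2P/\xi).
\end{equation}

Integrate from $-\ell$ to $\ell$, where $\xi\ll\ell\ll L$. To this order, $\partial_z\mathcal U_j$ is constant and equals $\partial_zP_j/\bar n_j$. The definition of the edges and Eq.~\eqref{eq:sigma} then give
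\begin{equation}
\begin{aligned}
P_A(\ell)-P_B(-\ell)={}&(\ell-z_A)\,\partial_zP_A\\
&+(\ell+z_B)\,\partial_zP_B-\sigma\kappa .
\end{aligned}
\end{equation}
The gradient terms transfer each pressure to its own edge, which yields Eq.~\eqref{eq:bclap}.

\subsection{Omitted terms for small waves}

The corrections to Eq.~\eqref{eq:bclap} are local, Galilean invariant, and even under $s\to-s$. On a straight interface, the purely geometric term $P\xi^2\kappa^2$ is quadratic in the wave amplitude.

The largest linear corrections have the sizes $\xi^2k^2p_j$, $\rho\xi^2k\omega^2\zeta$, and $P\xi^3k^4\zeta$. They come respectively from second derivatives of the pressure, from Eq.~\eqref{eq:Uout}, and from the bending term $\partial_s^2\kappa$. Each is $O(k^2\xi^2)$ relative to $\sigma k^2\zeta$. The error $\xi^2\kappa$ in the gap is likewise $O(k^2\xi^2\zeta)$.

On a circle in a trap, $P\xi^2\kappa^2$ and the related terms containing $\partial_zP$ also have linear parts. These give the relative error $O(\xi/R)$ stated in Sec.~\ref{sec:trap}.

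\section{Parametric coupling in the trap}
\label{app:coupling}

\subsection{Quadratic Lagrangian}

Label the elements of the axisymmetric background by the mass coordinate $N$, with $dN=\rho r\,dr$. A dot now denotes the time derivative at fixed $N$. In this coordinate, the regions occupied by both components are fixed.

For a potential perturbation $\varphi$, the Bernoulli equation gives $\delta\rho/\rho=-\dot\varphi/c^2$. The continuity equation becomes
\begin{equation}
\partial_t(\dot\varphi/c^2)=\partial_N(\rho^2r^2\partial_N\varphi)+r^{-2}\partial_\theta^2\varphi .
\end{equation}

On an edge, put $Q_j=\rho_jr_j\zeta_j$. The background pressure gradient is $-\rho(\omega_\perp^2r+\ddot r)$. The kinematic condition and the edge pressure are then
\begin{equation}
\dot Q_j=\rho r\,\partial_r\varphi,\qquad
p_j=-\rho\bigl[\dot\varphi+(\omega_\perp^2r+\ddot r)\zeta_j\bigr].
\end{equation}

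These equations and the conditions~\eqref{eq:modebc}, with instantaneous background values, follow by varying $\varphi$ and $Q_j$ in
\begin{align}
L={}&\frac12\sum_j\int dN\,d\theta\Bigl[\frac{\dot\varphi^2}{c^2}-(\rho r\,\partial_N\varphi)^2-\frac{(\partial_\theta\varphi)^2}{r^2}\Bigr]\notag\\
&-\sum_js_j\oint d\theta\Bigl[Q_j\dot\varphi+\frac{Q_j^2}{2\rho}\Bigl(\omega_\perp^2+\frac{\ddot r}{r}\Bigr)\Bigr]\notag\\
&-\oint d\theta\,W ,
\label{eq:L}
\end{align}
where
\begin{equation}
W=\tfrac12S_m\zeta^2+\frac{2PR}{w}(\zeta_A-\zeta_B)^2 .
\end{equation}
In particular, Eq.~\eqref{eq:modebc} is equivalent to $\partial W/\partial\zeta_j=s_jr_jp_j$.

\subsection{Resonant average}

To first order in the drive, the coefficients of $L$ oscillate as $\cos\omega_Dt$ with amplitudes
\begin{equation}
\begin{gathered}
\Delta\ln\rho=\Delta\ln c^2=-\Theta,\qquad \Delta\ln r=X/r,\\
\Delta\ln(\rho r)=-X',\qquad \Delta\ddot r=-\omega_D^2X,\\
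\Delta\ln\sigma=\eta+\frac{3\Delta P}{4P},\qquad
\Delta\ln w=\eta-\frac{\Delta P}{4P}.
\end{gathered}
\label{eq:var}
\end{equation}
At fixed $Q_j$, we also have $\Delta\zeta_j=X'(r_j)\zeta_j$.

We use the averaged-Lagrangian method~\cite{Whitham} with
\begin{equation}
\begin{aligned}
\varphi&=-a\omega u\cos m\theta\,\sin(\omega t+\psi),\\
Q_j&=a\rho_jr_j\zeta_j\cos m\theta\,\cos(\omega t+\psi).
\end{aligned}
\end{equation}
Here $a$ and $\psi$ vary slowly, and $u$, $\rho_j$, $r_j$, and $\zeta_j$ refer to the undriven mode.

The undriven part of $L$ averages to $\pi\omega\mathcal M_ma^2\dot\psi/2$, by Green's identity
\begin{equation}
\mathcal M_m=\omega^2\sum_j\int\frac{\rho_ju_j^2}{c_j^2}\,r\,dr+\sum_js_j\bigl[r\rho_ju_ju_j'\bigr]_{r_j}.
\label{eq:green}
\end{equation}

Put $\beta=2\psi-(\omega_D-2\omega)t$. The averages of $\cos\omega_Dt$ multiplied by $\cos^2(\omega t+\psi)$ and by $\sin^2(\omega t+\psi)$ are $\frac14\cos\beta$ and $-\frac14\cos\beta$. Inserting Eq.~\eqref{eq:var} into Eq.~\eqref{eq:L} therefore gives
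\begin{equation}
\langle L\rangle=\frac\pi2\,\omega\mathcal M_ma^2\dot\psi-\frac\pi8\,C_ma^2\cos\beta .
\end{equation}

The contributions to $C_m$ in Eq.~\eqref{eq:C} arise as follows:
\begin{itemize}
\item The coefficients of $W$ give the first two terms.
\item The variation $\Delta\zeta_j$ in $W$ gives $2\sum_js_jr_jp_j\zeta_jX'$.
\item The $Q_j^2$ term gives the remaining edge terms.
\item The bulk Lagrangian gives the integral.
\end{itemize}

With $G=C_m/(4\omega\mathcal M_m)$, the Euler--Lagrange equations are $\dot a=Ga\sin\beta$ and $\dot\psi=G\cos\beta$. A solution with constant $\beta$ has $G\cos\beta=\omega_D/2-\omega$, and its growth rate is Eq.~\eqref{eq:traprate}.

\section{Symmetry checks and the slow-mode limit}
\label{app:checks}

\subsection{Breathing and dipole modes}

The 2D GP equations have an exact breathing solution at $2\omega_\perp$, generated by a scaling symmetry~\cite{PR}. That symmetry maps small oscillations of the ground state to bounded oscillations of the breathing state. Breathing therefore cannot amplify a stable mode.

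Set $\eta=0$, $\omega_D=2\omega_\perp$, and $X=r$, so that $\Theta=2$ and $\Delta P_j=-4P_j$. Both conditions~\eqref{eq:radial} then hold identically. Define
\begin{equation}
E=\sum_js_jr_jp_j\zeta_j,\qquad J=\omega_\perp^2\sum_js_j\rho_jr_j^2\zeta_j^2 .
\end{equation}
The three lines of Eq.~\eqref{eq:C} equal $-4E$, $2E-2J$, and $2E+2J$. The first value follows from $E=2W$, and the last from Eq.~\eqref{eq:green}. Their sum vanishes for every mode, as required.

The center-of-mass mode cannot be amplified by an interaction modulation either~\cite{Kohn}. It has $m=1$, $u_j=r$, $\omega=\omega_\perp$, and $p_j=0$. At $\omega_D=2\omega_\perp$, the radial displacement is proportional to $r$ in each component.

For $X=r$, the edge term of component $j$ is $-2s_j\omega_\perp^2\rho_jr_j^2$. The bulk integrand is $2\omega_\perp^2\,d(\rho_jr^2)/dr$, whose integral cancels it. Thus $C_1=0$, separately for each component.

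\subsection{Nearly matched mass densities}

At fixed $\mathrm{Bo}$, the quantities $\Delta\rho$, $\omega^2$, $X$, and $\Theta$ are all of first order in $\xi/R$. At leading order, $\rho\omega_\perp^2R^2=2P\lambda$ and $p_j=-2P\lambda\zeta/R$.

The Laplace pressure adds $\rho\sigma/(2PR)$ to $\rho_B-\rho_A$, and $r_A^2-r_B^2=2Rw$. Using Eq.~\eqref{eq:gap}, we find
\begin{equation}
\omega_\perp^2(\rho_Br_B^2-\rho_Ar_A^2)=\frac{\sigma}{R}\,(\mathrm{Bo}+\lambda-3\lambda).
\end{equation}
The last term on the left of Eq.~\eqref{eq:disp} is $3\lambda^2\sigma/4R$. By Eq.~\eqref{eq:green}, the terms containing $\omega^2$ sum to $\omega^2\mathcal M_m/\zeta^2$. This gives Eq.~\eqref{eq:slowfreq}.

In Eq.~\eqref{eq:C}, the integral and the $\omega_D^2$ term are of second order. Since $\Theta=-\Delta P_j/2P_j$ on each edge, Eq.~\eqref{eq:radial} gives
\begin{equation}
\Theta(r_B)-\Theta(r_A)=-\frac{\eta\sigma}{2PR},\quad
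X'(r_B)-X'(r_A)=\frac{\eta\sigma}{4PR}.
\end{equation}

In units of $\eta\sigma\zeta^2/R$, the first two terms of Eq.~\eqref{eq:C} are $m^2-1$ and $-3\lambda^2/4$. The two remaining edge terms each contribute $-\lambda$. Their sum is $m^2-m_*^2$, which gives Eq.~\eqref{eq:slow}.

\end{document}
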